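\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\title{The Coupling Problem for Brownian Iterated Integrals:\\ Failure in the Plane and Success with Short Look-Ahead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kendall conjectured in 2007 that two Brownian motions can be coupled co-adaptively so that they meet together with all their iterated path and time integrals up to any given order. We show that this fails already in the plane. For large $n$, two copies of a planar Brownian motion $Z$ together with the integrals $\int Z^k\circ d\bar Z$, $k\le n$, started from different points, almost surely never meet under a co-adapted coupling. The same follows for the Brownian signature, truncated at a high enough order, in every dimension $d\ge2$. For large degrees, this contradicts a published theorem of Banerjee and Kendall.

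We also show that the conjecture becomes true, in every dimension and at every order, once the coupling may look ahead by a fixed time $\delta>0$, however small. We treat coupling as an inverse problem for the second driver. That driver differs from the first by a piecewise linear path, whose gradients are calibrated so as to remove the signature of the error one level at a time.
\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion in $\R^d$, and let $\X$ solve the Stratonovich equation
\begin{equation}\label{eq:main}
d\X_t=\X_t\otimes\Big(e_0\,dt+\sum_{i=1}^d e_i\circ dB^i_t\Big),\qquad \X_0=g,
\end{equation}
in the tensor algebra on $e_0,\dots,e_d$, truncated at level $s$. For $g=1$, the coordinates of $\X$ are the iterated path and time integrals of $B$ of order at most $s$, that is, its truncated signature (see \cite{FV}). Equation \eqref{eq:main} is the universal nilpotent diffusion and a standard model for hypoelliptic diffusions.

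Can two solutions with different starting points be made to meet? If the drivers may be coupled arbitrarily, this is a question about total variation distance. Couplings built by stochastic calculus, such as reflection and synchronous couplings, are \emph{co-adapted}: both drivers are Brownian motions in one filtration. Ben Arous, Cranston and Kendall \cite{BCK} found successful co-adapted couplings for planar Brownian motion with its area, and for scalar Brownian motion with its time integral. Kendall and Price \cite{KP} treated any finite number of iterated time integrals of a scalar Brownian motion. Kendall \cite{K} coupled all the areas in any dimension. He conjectured there that a successful co-adapted coupling exists for every finite set of iterated path and time integrals, given compatible initial conditions.

Banerjee and Kendall \cite{BK} state a positive answer for integrals of polynomial one-forms along planar Brownian motion. They propose free Carnot groups as the next case, and ask for general constructions of couplings that are not co-adapted. Explicit couplings of the latter kind are known for Kolmogorov diffusions \cite{BK16}, for Heisenberg groups \cite{BGM,LN} and for free Carnot groups of step two \cite{Ben,ABBF}. These constructions look ahead over intervals that are not bounded in advance by a small constant. Several of them act on a few Gaussian coefficients of the driver, as we shall.

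Our positive result draws on the work of Morrish, Papamarkou, Papavasiliou and Zhao \cite{MPPZ} on recovering the driver of a rough differential equation from its response. They calibrate the gradients of a piecewise linear path so that the response takes prescribed values on a grid, and they reach the solution by repeated corrections. They measure the error by the signature of a path that runs backwards along one driver and forwards along the other, and they separate its low-order part from the rest. They do not consider couplings. Coupling is nevertheless an inverse problem of the same kind, with the constraint that the reconstructed driver must be Brownian. We use their calibration for the positive result, and our way of measuring the error in both results resembles theirs.

Section \ref{sec:frame} defines the two coupling problems and the error. In section \ref{sec:pos}, we prove that a successful coupling exists for all $d$ and $s$ if any positive look-ahead is allowed (theorem \ref{thm:pos}). The main point is that a correction with any prescribed mean effect can be made at an arbitrarily small cost in total variation.

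In section \ref{sec:neg}, we disprove Kendall's conjecture in the plane (theorem \ref{thm:plane}), and hence in every dimension $d\ge2$ (theorem \ref{thm:neg}). Only path integrals are used, and for these the plane is the lowest dimension in which coupling can fail. The obstruction is that a conformal martingale cannot hit a point. We show that the high-order moments of the error, after a correction by two low-order moments, are exactly conformal martingales whenever the drivers differ by a rotation. We then show that reflections do not help.

Theorem \ref{thm:plane} is incompatible with the main theorem of \cite{BK} for large degrees; see remark \ref{rem:BK}. We have therefore made its proof independent of section \ref{sec:pos} and of earlier coupling results. It uses only standard stochastic calculus and L\'evy's area formula.

\subsection{Notation}
\begin{itemize}
\item $\mathfrak g$ is the free nilpotent Lie algebra of step $s$ on $e_0,\dots,e_d$, and $G=\exp\mathfrak g$. We identify $\R^d$ with the span of $e_1,\dots,e_d$, write $\n$ for the ideal it generates, and set $G_0=\exp\n$. We omit $\otimes$ in products.
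\item The \emph{level} of a word is its length. Its \emph{spatial degree} is the number of its letters other than $e_0$. Euclidean norms are written $|\cdot|$, and $\|\cdot\|_2$ is the $L^2(\PP)$ norm.
\item A prime marks an object belonging to the second copy. In section \ref{sec:neg}, $C$ and $c$ are positive absolute constants that may change from line to line.
\end{itemize}

\section{General framework}\label{sec:frame}

Let $\X,\X'$ solve \eqref{eq:main} with drivers $B,B'$ and starting points $g,g'\in G$. The coefficient of $e_0$ is a clock, so the solutions can meet only if it is the same in $g$ and $g'$. This means that $g^{-1}g'\in G_0$, and we then call $g,g'$ \emph{compatible}. A coupling of $B$ and $B'$ is \emph{successful} if, almost surely, $\X_t=\X'_t$ for all large $t$.

\begin{definition}[Co-adapted coupling]
A coupling is \emph{co-adapted} if $B$ and $B'$ are both Brownian motions with respect to one filtration.
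\end{definition}

\begin{definition}[Coupling with look-ahead]
A coupling has \emph{look-ahead $\delta>0$} if, for every integer $k\ge0$, each of the processes $B_{k\delta+\cdot}-B_{k\delta}$ and $B'_{k\delta+\cdot}-B'_{k\delta}$ is independent of $(B_t,B'_t)_{t\le k\delta}$.
\end{definition}

\begin{remark}
A coupling is co-adapted exactly when it has look-ahead $\delta$ for every $\delta>0$. Co-adapted couplings are also called immersion couplings, and they include the Markovian couplings of \cite{BK}.
\end{remark}

The \emph{error} of a coupling is $h_t=\X_t^{-1}\X'_t$. It is the signature obtained by running backwards along the first driver, crossing from $g$ to $g'$, and running forwards along the second driver. In section \ref{sec:pos} we steer it to the identity. In section \ref{sec:neg} we find a measure of its size that no co-adapted coupling can bring to zero.

\section{Piecewise linear corrections}\label{sec:pos}

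\subsection{Calibration}

Divide time into windows of integer length $M$, to be chosen below. On one window, write the increments of $B$ as the sum of a piecewise linear path on the integer grid and a string $\beta$ of $M$ Brownian bridges. The vector of gradients $c=(c_1,\dots,c_M)\in\R^{dM}$ is independent of $\beta$ and has the standard Gaussian density $\gamma$. The two drivers will always share their bridges.

Let $\Phi(\beta,c)\in e^{Me_0}G_0$ be the signature over the window. By multilinearity it is a polynomial in $c$. The coefficients are iterated integrals of the bridges and of time, so they have moments of all orders. Set
\[
\omega(\beta,c)=\Phi(\beta,c)^{-1}D_c\Phi(\beta,c):\R^{dM}\to\n,\qquad \bar\omega(c)=\E_\beta\,\omega(\beta,c).
\]

\begin{lemma}\label{lem:rank}
There is an $M$ such that $\bar\omega(c)$ is onto for almost every $c$, and $\omega(\beta,c)$ is onto for almost every $(\beta,c)$.
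\end{lemma}

\begin{proof}
We first treat $\Phi(0,c)=e^{e_0+c_1}\cdots e^{e_0+c_M}$. For $v\in\R^d$, put $E(v)=e^{\ad(e_0+v)}$ and $\bar E(v)=\int_0^1e^{u\ad(e_0+v)}du$. The image of $(D_c\Phi)\Phi^{-1}$ is
\[
W(c_1,\dots,c_M)=\sum_{j=1}^M E(c_1)\cdots E(c_{j-1})\bar E(c_j)\R^d .
\]
Let $U$ be the sum of these spaces over all finite sequences. It is invariant under each unipotent map $E(v)$, and hence under its logarithm $\ad(e_0+v)$. So $U$ is an ideal. It contains $\bar E(0)\R^d$, and $\bar E(0)^{-1}$ is a polynomial in $\ad e_0$. Therefore $U=\n$.

Choose a sequence for which $W$ has maximal dimension. Appending another sequence cannot enlarge $W$, so $W\supset E(c_1)\cdots E(c_M)U=\n$. For this $M$, some maximal minor of $\omega(0,c)$ is a nonzero polynomial.

Use a basis of $\n$ that is homogeneous in spatial degree. In a row of spatial degree $k$, the entries of $\omega(\beta,c)$ and $\bar\omega(c)$ have degree at most $k-1$ in $c$. Their parts of degree $k-1$ are the entries of $\omega(0,c)$. The same minor is thus a nonzero polynomial for $\omega(\beta,\cdot)$ and for $\bar\omega$.
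\end{proof}

We fix this $M$. A \emph{rule} produces the gradients $c'$ of the second driver in each window from $(\beta,c)$, the earlier windows and fresh independent randomness. We require that $c'$ have density $\gamma$, conditionally on $\beta$ and on everything in the earlier windows. Then $B'$ is a Brownian motion and the coupling has look-ahead $M$. If a second rule, with its own randomness, is applied to $B'$, the composition is again a rule. Over one window, the error changes by
\begin{equation}\label{eq:update}
h\longmapsto\Phi(\beta,c)^{-1}\,h\,\Phi(\beta,c').
\end{equation}
Maximal couplings and conditional laws are always taken in versions that are Borel in their parameters.

\begin{lemma}\label{lem:exact}
For each $h\in G_0$ there is a rule on one window that sends $h$ to $1$ with a probability that tends to one as $h\to1$.
\end{lemma}

\begin{proof}
By lemma \ref{lem:rank}, the conditional law $\mu_\beta$ of $\Phi(\beta,c)$ given $\beta$ is almost surely absolutely continuous on the coset $e^{Me_0}G_0=G_0e^{Me_0}$. Given $\beta$, couple $\mu_\beta$ maximally with its left translate by $h$. Then sample $c$ and $c'$ conditionally on these values of $\Phi(\beta,c)$ and $h\Phi(\beta,c')$. The probability of failure is $\E\|\mu_\beta-h\mu_\beta\|_{TV}$. It tends to zero by continuity of translations in $L^1$ and dominated convergence.
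\end{proof}

For larger errors we use corrections $c\mapsto c+V(c)$, where $V$ is a smooth compactly supported vector field on $\R^{dM}$. To first order, the change in the law of $c$ is measured by
\[
\|V\|_*=\int|\dv(\gamma V)|\,dc .
\]

\begin{lemma}\label{lem:mean}
For all $z\in\n$ and $\varepsilon>0$ there is a $V$ with $\E[\omega(\beta,c)V(c)]=z$ and $\|V\|_*\le\varepsilon$.
\end{lemma}

\begin{proof}
The attainable $z$ form a symmetric convex set. If it is not all of $\n$, some linear form $\lambda\ne0$ is bounded on it. By lemma \ref{lem:rank}, there is a smooth compactly supported field $U$ with $\int\lambda(\bar\omega U)\,dc\ne0$. After multiplying it by a constant, we have $\int|\dv U|\le\varepsilon$. Define $V_r$ by $\gamma(c)V_r(c)=r^{1-dM}U(c/r)$. Then $\|V_r\|_*\le\varepsilon$ for all $r>0$, while
\[
\lambda\big(\E[\omega V_r]\big)=r\int\lambda\big(\bar\omega(rc)U(c)\big)\,dc .
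\]
The right side is a polynomial in $r$ that vanishes at $0$ but not at $1$. It is therefore unbounded, a contradiction.
\end{proof}

\subsection{The linearized iteration}

A \emph{plan} of length $l$ is a sequence $V_1,\dots,V_l$ of random fields in a deterministic finite-dimensional space of such fields. We require that $V_k$ depend only on the first $k-1$ windows of $B$ and have moments of all orders. The \emph{cost} of the plan is $\sum_k\E\|V_k\|_*$. Linearizing \eqref{eq:update} at $h=1$, $c'=c$ gives
\begin{equation}\label{eq:lin}
x_k=\Ad_{\Phi_k^{-1}}x_{k-1}+\omega_kV_k,\qquad x_0=x\in\n,
\end{equation}
where $\Phi_k$, $\omega_k$ and $V_k$ are evaluated at the data of window $k$. Plans can be added. The cost is subadditive, and $x_l$ is linear in the pair formed by $x$ and the plan.

\begin{proposition}\label{prop:plan}
For every $\varepsilon>0$ there are an $l$ and a plan of length $l$, depending linearly on $x\in\n$, with cost at most $\varepsilon|x|$ and with $\|x_l\|_2\le\varepsilon|x|$.
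\end{proposition}

\begin{proof}
Recursion \eqref{eq:lin} passes to the quotient by the levels above $j$. We prove the statement in this quotient by induction on $j$, the case $j=0$ being empty. Let $\n_j$ be the top level of the quotient, and let $\pi$ be the projection onto the lower levels. The adjoint action fixes $\n_j$ pointwise.

\emph{Step 1: contraction of the lower levels.} Given $\eta>0$, the induction hypothesis provides a linear plan with cost at most $\eta|x|$ and $\|\pi x_l\|_2\le|x|/2$. Run it on consecutive blocks of $l$ windows, each time for the image under $\pi$ of the current error. Let $Q_ix$ be the error after $i$ blocks. The blocks are independent, so $\|\pi Q_ix\|_2\le2^{-i}|\pi x|$. The change in the top level during the next block is linear in $\pi Q_ix$, so these changes are summable in $L^2$. Uniformly in $i$, we obtain
\begin{equation}\label{eq:Q}
\|Q_ix\|_2\le C_\eta|x|,\qquad Q_iz=z\ \ (z\in\n_j),\qquad \text{cost}\le2\eta|\pi x| .
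\end{equation}

\emph{Step 2: errors in the top level.} Apply lemma \ref{lem:mean} to a basis of $\n_j$. This gives fields $V^z$, linear in $z\in\n_j$, with $\E[\omega V^z]=-z$ and $\|V^z\|_*\le\varepsilon|z|/2$. The variable $U=\omega V^z+z$ is centered, and $\|U\|_2\le A|z|$ for some $A>0$. Take $\eta=\varepsilon/(4A)$ in step 1.

Start from $z$ and use $r$ blocks. In the last window of block $i$, apply $V^z/r$. This adds $(U_i-z)/r$ to the error, where $U_i$ is a copy of $U$. On the remaining blocks, run step 1 for this contribution, and call the resulting linear map $Q^{(i)}$. The sum of these $r$ plans has cost at most $\varepsilon|z|/2+2\eta A|z|=\varepsilon|z|$. Its final error is
\[
z+\frac1r\sum_{i=1}^rQ^{(i)}(U_i-z)=\frac1r\sum_{i=1}^rQ^{(i)}U_i .
\]
For $i<i'$, the centered variable $U_i$ is independent of $(Q^{(i)},Q^{(i')},U_{i'})$. The summands are thus orthogonal, and the $L^2$ norm is at most $C_\eta A|z|/\sqrt r$. Taking $r$ large proves the statement for $x\in\n_j$.

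\emph{Step 3: general errors.} Run step 1 with $\eta=\varepsilon/4$ for $i$ blocks. Then run step 2, with accuracy $\varepsilon/(2C_\eta)$, for $(1-\pi)Q_ix$. The total cost is at most $\varepsilon|x|$, and this part of the error ends with norm at most $\varepsilon|x|/2$. The other part, $\pi Q_ix$, is carried by the adjoint action through a number of windows that does not depend on $i$. Its final norm is $O(2^{-i})|x|$, and we take $i$ large.
\end{proof}

\subsection{Construction of the coupling}

\begin{lemma}\label{lem:rule}
Let $\varepsilon$ and $l$ be as in proposition \ref{prop:plan}. For all sufficiently small $x\in\n$ there are a rule on $l$ windows and a random $b\in\n$ with $\E|b|\le2\varepsilon|x|$, such that the rule sends the error $e^x$ to $e^b$ with probability at least $1-2\varepsilon|x|$.
\end{lemma}

\begin{proof}
Fix a norm on the finite-dimensional space of fields used by the plans. For small $V$ in this space, $c\mapsto c+V(c)$ is a diffeomorphism. By Taylor's formula, the $L^1$ distance between $\gamma$ and its image is
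\[
\int\big|\gamma(c+V(c))\det(I+DV(c))-\gamma(c)\big|\,dc\le\|V\|_*+A|V|^2
\]
for a constant $A$. That distance never exceeds $2$, so after increasing $A$ it satisfies the same bound for all $V$ in the space.

In window $k$, conditionally on the past, let $c'$ have density $\gamma$ and be maximally coupled with $c+V_k(c)$. This is a rule. The probability that $c'\ne c+V_k(c)$ in some window is at most $\varepsilon|x|+O(|x|^2)$.

Let $e^b$ be the result of iterating \eqref{eq:update} from $e^x$ with $c'=c+V_k(c)$ in every window. Then $b$ is a polynomial in $x$ with integrable coefficients. It has no constant term, and its linear part is $x_l$. Hence $\E|b|\le\varepsilon|x|+O(|x|^2)$.
\end{proof}

\begin{theorem}\label{thm:pos}
Let $d,s\ge1$ and $\delta>0$, and let $g,g'\in G$ be compatible. There is a successful coupling with look-ahead $\delta$. It can be chosen so that $B'-B$ is piecewise linear on the grid of mesh $\delta/M$, where $M$ depends only on $d$ and $s$.
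\end{theorem}

\begin{proof}
Brownian scaling acts on $G$ by automorphisms, so we may take $\delta=M$. Write $g^{-1}g'=e^x$. Fix $\varepsilon>0$, and take $N$ so large that lemma \ref{lem:rule} applies to $x/N$. Start $N+1$ copies of \eqref{eq:main} at the points $ge^{jx/N}$, $0\le j\le N$. Obtain the driver of copy $j$ from that of copy $j-1$ by the rule of the lemma, with independent auxiliary randomness.

The composition is a rule for the first and last copies. With probability at least $1-2\varepsilon|x|$, their error after $l$ windows is
\[
e^{b_1}\cdots e^{b_N},\qquad\text{where}\quad\E\sum_j|b_j|\le2\varepsilon|x| .
\]
In the left-invariant Riemannian metric on $G_0$, this product lies within distance $\sum_j|b_j|$ of $1$. The error therefore tends to $1$ in probability as $\varepsilon\to0$. For small $\varepsilon$, one more window with the rule of lemma \ref{lem:exact} makes it equal to $1$ with probability at least $1/2$.

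The parameters $\varepsilon,l,N$ can be chosen as functions of $\lceil|x|\rceil$, so the construction is Borel in $x$. After a failure, repeat it from the current error. Almost surely some attempt succeeds, and from then on we take $c'=c$.
\end{proof}

\section{Co-adapted couplings in the plane}\label{sec:neg}

Let $Z,Z'$ be co-adapted standard Brownian motions in $\C$, with arbitrary starting points. Thus $d\langle Z,Z\rangle=0$ and $d\langle Z,\bar Z\rangle=2\,dt$. Fix a large integer $n$, and put
\[
I_0=\bar Z,\qquad I_k(t)=I_k(0)+\int_0^tZ^k\circ d\bar Z\quad(1\le k\le n),
\]
and similarly for $I'_k$. The initial values are arbitrary constants. We apply statements about such pairs after a stopping time by conditioning on the past.

\subsection{Moments of the error}

We describe the error by the separation of the drivers and by moments centered at the current position of $Z$:
\[
a=Z'-Z,\qquad m_k=\sum_{j=0}^k\binom kj(-Z)^{k-j}(I'_j-I_j)\quad(0\le k\le n).
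\]
Then $m_0=\bar a$, and the two copies agree exactly when $a=m_1=\dots=m_n=0$. For $\zeta\in\C$, let $P_t(\zeta)=\sum_j\binom nj(-\zeta)^{n-j}(I'_j-I_j)(t)$. The binomial theorem gives
\begin{align}
P_t(\zeta)&=P_0(\zeta)+\int_0^t(Z'-\zeta)^n\circ d\bar Z'-\int_0^t(Z-\zeta)^n\circ d\bar Z,\label{eq:P1}\\
P_t(\zeta)&=\sum_{k=0}^n\binom nk(Z_t-\zeta)^{n-k}m_k(t).\label{eq:P2}
\end{align}
The chain rule gives $dm_k=-km_{k-1}\circ dZ+a^k\circ d\bar Z'$ for $k\ge1$. Write $d\langle Z,\bar Z'\rangle=\rho\,dt$ and $d\langle Z,Z'\rangle=\kappa\,dt$, where $|\rho|,|\kappa|\le2$. In It\^o form,
\begin{equation}\label{eq:m}
\begin{aligned}
dm_1&=-\bar a\,dZ+a\,d\bar Z'+(2-\rho)\,dt,\\
dm_k&=-km_{k-1}\,dZ+a^k\,d\bar Z'+k(1-\rho)a^{k-1}\,dt\qquad(k\ge2).
\end{aligned}
\end{equation}

Let $J_t$ be the real $2\times2$ matrix of instantaneous correlations between $Z'$ and $Z$. It has operator norm at most one, so it lies in the convex hull of $O(2)$. The drift of a smooth function of $(a,m_1,\dots,m_n)$ is affine in $J_t$, as observed in \cite[Section 2]{K}. To show that such a drift is nonnegative at a point for every co-adapted coupling, it is therefore enough to treat
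\begin{equation}\label{eq:ext}
\text{rotations: } dZ'=e^{i\theta}dZ,\ \ \kappa=0;\qquad
\text{reflections: } dZ'=e^{i\theta}d\bar Z,\ \ \kappa=2e^{i\theta}.
\end{equation}

The terms in $d\bar Z'$ and $dt$ prevent $m_k$ from being a conformal martingale. Under rotations, both are removed by the correction
\begin{equation}\label{eq:ell}
\ell_k=m_k-\frac k2\,a^{k-2}m_2+\frac{k-2}2\,a^{k-1}m_1\qquad(2\le k\le n).
\end{equation}
Note that $\ell_2=0$.

\begin{lemma}\label{lem:ell}
For $3\le k\le n$,
\begin{equation}\label{eq:dell}
d\ell_k=(-k\ell_{k-1}+p_k)\,dZ+q_k\,da+r_k\kappa\,dt,
\end{equation}
where $p_k,q_k,r_k$ are polynomials in $a,\bar a,m_1,m_2$. When $|a|\le1$, they are bounded by $Cn^3(1+|m_1|+|m_2|)$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to \eqref{eq:ell}, using \eqref{eq:m} and
\[
d\langle a,a\rangle=-2\kappa\,dt,\qquad d\langle a,m_j\rangle=\big((2-\rho)a^j-j\kappa m_{j-1}\big)\,dt\quad(j=1,2).
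\]
The coefficient of $d\bar Z'$ is $a^k\big(1-\frac k2+\frac{k-2}2\big)=0$. The drift terms without a factor $\kappa$ add up to $a^{k-1}$ times
\[
k(1-\rho)-\frac k2\big[2(1-\rho)+(k-2)(2-\rho)\big]+\frac{k-2}2\big[(2-\rho)+(k-1)(2-\rho)\big]=0 .
\]
After $m_{k-1}$ is expressed through $\ell_{k-1}$, the remaining terms give \eqref{eq:dell} with
\begin{align*}
p_k&=-\tbinom k2\big(a^{k-3}m_2-a^{k-2}m_1\big)-\tfrac{k-2}2\,a^{k-1}\bar a,\\
q_k&=\tfrac{k-2}2\big(-ka^{k-3}m_2+(k-1)a^{k-2}m_1\big),\\
r_k&=\tfrac{k-2}2\big(k(k-3)a^{k-4}m_2+(2k-(k-1)(k-2))a^{k-3}m_1-(k-1)a^{k-2}\bar a\big).
\end{align*}
The term containing $a^{k-4}$ is absent when $k=3$.
\end{proof}

\subsection{The size of the error}

We combine coordinates of different degrees by the implicit gauge used by Hebisch and Sikora \cite{HS}. Given degrees $d_k\in[1,D]$ and a nonzero complex vector $y$, let $\nu(y)>0$ be the solution of
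\[
\sum_k|y_k|^2\,\nu^{-2d_k}=1,
\]
and put $\nu(0)=0$. This function is continuous, it is smooth away from $0$, and $|y_k|\le\nu(y)^{d_k}$.

\begin{lemma}\label{lem:gauge}
At a point with $|y|=1$, the first and second derivatives of $\log\nu$ have norm at most $7D^2$. If $dy=\xi\,dZ$, then at such a point
\begin{equation}\label{eq:levi}
d\log\nu(y)=\re(\sigma\,dZ)+\frac1\Delta\sum_k|\xi_k-d_k\sigma y_k|^2\,dt,
\end{equation}
where $\Delta=\sum_kd_k|y_k|^2$ and $\sigma=\Delta^{-1}\sum_k\bar y_k\xi_k$.
\end{lemma}

\begin{proof}
Let $f(t)=\log\nu(y+t\xi)$, and differentiate $\sum_k|y_k+t\xi_k|^2e^{-2d_kf(t)}=1$ twice at $t=0$. This gives $\dot f=\re\sigma$ and
\[
\Delta\ddot f=|\xi|^2-4\dot f\,\re\sum_kd_k\bar y_k\xi_k+2\dot f^2\sum_kd_k^2|y_k|^2 .
\]
The bounds follow because $\Delta\ge1$. The drift in \eqref{eq:levi} is the average of $\ddot f$ over the two directions $\xi$ and $i\xi$.
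\end{proof}

Set $K_0=n^{33}$ and $K=n^{41}$. Give $a$ degree one, and give $m_k$ and $\ell_k$ degree $k+1$. The low-order and high-order parts of the error are measured by
\[
L=\nu\Big(\frac{m_1}{K_0},\frac{m_2}{K_0},\frac{m_3}{4K}\Big),\qquad H=\nu\Big(\frac{\ell_3}K,\dots,\frac{\ell_n}K\Big).
\]
We modify $H$ by a factor that gains under reflections:
\[
\hat H=He^{\phi(u)-\phi(1)},\qquad \phi(u)=\frac{u^2+8u^6}{100},\qquad u=\min\Big(1,\frac{|a|}H\Big),
\]
with $\hat H=0$ if $H=0$. Finally, let
\[
R=\max(\hat H,L,|a|),\qquad R^*=\max(H,L,|a|).
\]
All these sizes are continuous and homogeneous of degree one. Since $\phi(1)=0.09$ and $0\le u\,d\phi/du\le\frac12$ on $[0,1]$, we have $\hat H\ge H\sqrt u$ and
\begin{equation}\label{eq:compare}
e^{-0.09}H\le\hat H\le H,\qquad R\ge\sqrt{|a|R^*}.
\end{equation}
From \eqref{eq:ell} and $nK_0\le K$ we also get
\begin{equation}\label{eq:mbound}
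|m_k|\le2K(R^*)^{k+1}\qquad(0\le k\le n).
\end{equation}
In particular, $R=0$ exactly when the two copies agree.

\begin{proposition}\label{prop:sub}
If $n$ is large enough, then under every co-adapted coupling $\log R$ is a local submartingale for as long as $R>|a|$.
\end{proposition}

\begin{proof}
On the open set $\{R>|a|\}$ we have $\log R=\max(\log\hat H,\log L)$. Each of the two functions is smooth near any point of this set at which it attains the maximum. By Tanaka's formula, it suffices to show that its drift is nonnegative at such a point. By Brownian scaling, we may normalize the point.

\emph{Case 1: $R=\hat H>|a|$.} Normalize so that $H=1$, and put $y_k=\ell_k/K$. Then $u=|a|<1$ and $L\le1$, so $|m_1|,|m_2|\le K_0$. The drift is continuous in the point, so we may assume $a\ne0$ in the computations. We treat the two kinds of couplings in \eqref{eq:ext}.

Under a rotation, $da$ is a multiple of $dZ$, and so is $dy$ by lemma \ref{lem:ell}. Thus $\log|a|$ has zero drift, and $\log H$ has nonnegative drift by \eqref{eq:levi}. Moreover, $\log\hat H$ is a convex function of $(\log|a|,\log H)$ that increases in the second variable. Its drift is therefore nonnegative.

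Under a reflection, we first omit $p_k,q_k,r_k$, so that $dy_k=-ky_{k-1}\,dZ$. By \eqref{eq:levi}, $d\log H=\re(\sigma\,dZ)+b\,dt$ with $b\ge0$. Here $|\sigma|\le1$, because
\[
\sum_kk|y_k||y_{k-1}|\le\sum_k\big(k+\tfrac12\big)|y_k|^2\le\Delta .
\]
Put $v=|e^{-i\theta}a/\bar a-1|\in[0,2]$. It\^o's formula gives
\[
d\log|a|=\re\Big(\Big(\frac{e^{-i\theta}}{\bar a}-\frac1a\Big)dZ\Big)+\frac{2-v^2}{u^2}\,dt .
\]
The volatility of $\log u$ is hence at least $(v-u)_+/u$. For $j=2,6$, the drift of $u^j$ is then at least
\[
j\,u^{j-2}\Big[2-v^2+\frac j2(v-u)_+^2\Big]-j\,u^jb .
\]
For $j=2$ the bracket is at least $2-4u$. For $j=6$ it is at least $2-v^2+3(v-1)_+^2\ge\frac12$. So the drift of $\log\hat H$ is at least
\[
\Big(1-\frac{2u^2+48u^6}{100}\Big)b+\frac{4-8u+24u^4}{100}\ge\frac1{100},
\]
where we used $24u^4+3\ge4\cdot24^{1/4}u\ge8u$.

Now restore $p_k,q_k,r_k$. The drift and diffusion coefficients of $y$ change by at most $Cn^4K_0/K=Cn^{-4}$ in norm. The diffusion coefficients of $(a,y)$ are bounded by $Cn$. By lemma \ref{lem:gauge}, the first two derivatives of $\log\hat H$ in $(a,y)$ are bounded by $Cn^2$. The drift of $\log\hat H$ thus changes by at most $C/n$, and it stays positive for large $n$.

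\emph{Case 2: $R=L>|a|$.} Normalize so that $L=1$, and put $y=(m_1/K_0,m_2/K_0,m_3/(4K))$. By \eqref{eq:compare} and \eqref{eq:ell}, we have $|m_3|\le e^{0.36}K+2K_0\le2K$. Hence $|y_3|\le\frac12$ and $|y_1|^2+|y_2|^2\ge\frac34$.

By \eqref{eq:m}, up to drift and diffusion coefficients of size $C/K_0$,
\[
dy=(0,-2y_1,-\mu y_2)\,dZ,\qquad\mu=\tfrac34n^{-8}.
\]
By lemma \ref{lem:gauge}, the drift of $\log L$ is at least $\Gamma^2/4-C/K_0$, where
\[
\Gamma^2=|2\sigma y_1|^2+|2y_1+3\sigma y_2|^2+|\mu y_2+4\sigma y_3|^2 .
\]
Each of these three moduli is at most $\Gamma$, so
\[
2|y_1|^2\le\Gamma+3|\sigma y_1|\le\tfrac52\Gamma,\qquad
3|\sigma y_2|\le\Gamma+2|y_1|,\qquad
\mu|y_2|^2\le\Gamma+2|\sigma y_2| .
\]
If $\Gamma\le1$, these give $\frac34\mu\le\mu(|y_1|^2+|y_2|^2)\le C\sqrt\Gamma$. In all cases, then, $\Gamma^2\ge c\mu^4$. The drift is at least $cn^{-32}-Cn^{-33}$, which is positive for large $n$.
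\end{proof}

\subsection{When the separation dominates}

It remains to treat the states with $R=|a|$, where a reflection can give $\log|a|$ a negative drift. For large $n$, however, the moments retain a trace of where $Z'$ has been. If $Z'$ approaches $Z$ by a distance $\eta$, this trace yields a gain of order $\eta$, while concavity of the logarithm loses only order $\eta^2$.

Fix $\eta=1/400$ and $t_1=\eta^2$. For a start with $a_0\ne0$, let
\begin{equation}\label{eq:tau}
\tau=\big(t_1|a_0|^2\big)\wedge\inf\big\{t:\max(|Z_t-Z_0|,|Z'_t-Z'_0|)\ge|a_0|/10\big\}.
\end{equation}

\begin{lemma}\label{lem:trace}
Suppose that $Z_0=0$, $Z'_0=1$ and $|\zeta|\le1/10$. For large $n$, every co-adapted coupling and every initial polynomial $P_0$,
\[
\PP\big(\tau=t_1,\ |P_{t_1}(\zeta)|<n^{-7/2}|1-\zeta|^n\big)\le Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $w=1-\zeta$, $W=Z'-1$ and $t_0=n^{-4}<t_1$. Let $\mathcal A_t=\im\int_0^tW\circ d\bar W$ be the L\'evy area, and let $f(z)=(w+z)^n-w^n-nw^{n-1}z$. Then
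\[
\int_0^{t_0}(Z'-\zeta)^n\circ d\bar Z'=w^n\bar W_{t_0}+nw^{n-1}\Big(\tfrac12|W_{t_0}|^2+i\mathcal A_{t_0}\Big)+\mathcal E_1,
\]
where $\mathcal E_1=\int_0^{t_0}f(W)\,d\bar W+\int_0^{t_0}\partial_zf(W)\,dt$. By \eqref{eq:P1},
\[
P_{t_1}(\zeta)=Y+inw^{n-1}\mathcal A_{t_0}+\mathcal E_1-\mathcal E_2,\qquad \mathcal E_2=\int_0^{t_1}(Z-\zeta)^n\circ d\bar Z,
\]
where $Y$ is measurable with respect to $(W_t)_{t\ge t_0}$.

For $|z|\le1/n$ we have $|f(z)|\le Cn^2|w|^n|z|^2$ and $|\partial_zf(z)|\le Cn^2|w|^n|z|$. The probability that $W$ leaves this disc before $t_0$ is at most $2n^{-2}$. Stopped at the exit time, $\mathcal E_1$ has $L^1$ norm at most $Cn^2|w|^nt_0^{3/2}=Cn^{-4}|w|^n$. Before $\tau$ we have $|Z-\zeta|\le1/5$, so $\mathcal E_2$ stopped at $\tau$ has $L^1$ norm at most $Cn5^{-n}$. Recall that $0.9\le|w|\le1.1$. By Markov's inequality, both errors are at most $n^{-7/2}|w|^n$ on $\{\tau=t_1\}$, outside an event of probability $Cn^{-1/2}$.

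L\'evy's formula \cite{Levy} states that
\[
\E\big[e^{i\lambda\mathcal A_1}\mid W_1=z\big]=\frac\lambda{\sinh\lambda}\exp\Big(\frac{|z|^2}2(1-\lambda\coth\lambda)\Big).
\]
This is dominated by the integrable function $\lambda/\sinh\lambda$. By scaling and the Markov property, $\mathcal A_{t_0}/t_0$ therefore has a conditional density bounded by $C$, given $(W_t)_{t\ge t_0}$. Since $nt_0=n^{-3}$,
\[
\PP\big(|Y+inw^{n-1}\mathcal A_{t_0}|\le3n^{-7/2}|w|^n\big)\le Cn^{-1/2}.
\]
Combining this with the bounds on $\mathcal E_1$ and $\mathcal E_2$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:step}
If $n$ is large enough, then for every co-adapted coupling and every start with $a_0\ne0$,
\[
\E\log\min(R_\tau,2|a_0|)\ge\log|a_0| .
\]
\end{proposition}

\begin{proof}
A translation of both drivers leaves the system \eqref{eq:m} unchanged. A rotation through $\theta$ multiplies $m_k$ and $\ell_k$ by $e^{i(k-1)\theta}$ and leaves $R$ unchanged. Using these and scaling, we may assume that $Z_0=0$ and $Z'_0=1$.

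Let $S=\re a_\tau\in[0.8,1.2]$. Since the coupling is co-adapted, $\E S=1$ and $\E(S-1)^2\le4\eta^2$. The inequality $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$ gives
\begin{equation}\label{eq:loss}
\E\log S\ge-4\eta^2 .
\end{equation}
Also, $R_\tau\ge S$ always.

Fix a finite $\eta/8$-net in the disc $|\zeta|\le1/10$. Let $\Omega_0$ be the event that $\tau=t_1$, that $\re Z'_{t_1}\le1-\eta$, and that $|P_{t_1}(\zeta)|\ge n^{-7/2}|1-\zeta|^n$ at every point of the net. By Doob's inequality, the first condition fails with probability at most $400\eta^2=1/400$. The second holds with probability greater than $0.15$. By lemma \ref{lem:trace}, $\PP(\Omega_0)\ge1/10$ for large $n$.

On $\Omega_0$, choose $\zeta$ in the net within $\eta/8$ of $Z_\tau$. By \eqref{eq:P2} and \eqref{eq:mbound},
\[
n^{-7/2}\big(|1-Z_\tau|-\eta/8\big)^n\le|P_\tau(\zeta)|\le2n^{41}\big(R^*_\tau+\eta/8\big)^{n+1}.
\]
Take $(n+1)$-th roots, and note that $|1-Z_\tau|\in[0.9,1.1]$. For $n$ larger than an absolute constant, we obtain
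\[
R^*_\tau\ge|1-Z_\tau|-\eta/2\ge S+\re(1-Z'_\tau)-\eta/2\ge S+\eta/2 .
\]
By \eqref{eq:compare}, $R_\tau\ge\sqrt{S(S+\eta/2)}\ge Se^{\eta/10}$ on $\Omega_0$. As $Se^{\eta/10}<2$, inequality \eqref{eq:loss} yields
\[
\E\log\min(R_\tau,2)\ge-4\eta^2+\eta/100=0.\qedhere
\]
\end{proof}

\subsection{Non-existence of successful couplings}

The two propositions cover all states with $R>0$, and we combine them by optional stopping.

\begin{theorem}\label{thm:plane}
There is an integer $n_0$ with the following property. Let $n\ge n_0$, and start $(Z,I_1,\dots,I_n)$ and $(Z',I'_1,\dots,I'_n)$ at different points. Under every co-adapted coupling, the two processes almost surely never meet. More precisely, if $0<2\varepsilon<R_0<\Lambda$, then
\begin{equation}\label{eq:hit}
\PP(R\text{ reaches }\varepsilon\text{ before }\Lambda)\le\frac{\log(2\Lambda/R_0)}{\log(\Lambda/\varepsilon)} .
\end{equation}
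\end{theorem}

\begin{proof}
Choose $n_0$ so that propositions \ref{prop:sub} and \ref{prop:step} hold for $n\ge n_0$. Put $T_0=0$, and define $T_{j+1}$ according to the state at time $T_j$.
\begin{itemize}
\item[(a)] If $R\notin(2\varepsilon,\Lambda)$, let $T_{j+1}=T_j$.
\item[(b)] Otherwise, if $R=|a|$, let $T_{j+1}-T_j$ be the time \eqref{eq:tau} for the processes restarted at $T_j$.
\item[(c)] Otherwise, let $T_{j+1}$ be the first later time at which $R=|a|$ or $R\notin(2\varepsilon,\Lambda)$, or $T_j+1$ if that comes sooner.
\end{itemize}
During a move of type (b), $R\ge|a|\ge0.8|a_{T_j}|>\varepsilon$. Hence $R>\varepsilon$ on $[0,T_j]$ for every $j$. During a move of type (c), $\log R$ is bounded. The two propositions therefore show that $Y_j=\log\min(R_{T_j},2\Lambda)$ is a bounded submartingale. Let $Y_\infty$ be its limit.

If (a) never occurs, then $T_j\to\infty$. Otherwise there would be infinitely many moves of type (b) in a bounded time interval. Each lasts at least $4\varepsilon^2\eta^2$ or displaces one of the drivers by at least $\varepsilon/5$, and this would contradict continuity.

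Consequently, if $R$ reaches $\varepsilon$ before $\Lambda$, then (a) occurs at a value $R\le2\varepsilon$. Writing $p$ for the probability in \eqref{eq:hit}, we get
\[
\log R_0\le\E Y_\infty\le p\log(2\varepsilon)+(1-p)\log(2\Lambda),
\]
which is \eqref{eq:hit}. Letting $\varepsilon\to0$ shows that $R$ almost surely does not reach $0$ before $\Lambda$. Since $R$ is bounded on bounded time intervals, a union over integer $\Lambda$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:neg}
Let $d\ge2$, $s\ge n_0+1$ and $g\ne g'$ in $G$. Under every co-adapted coupling,
\[
\PP(\X_t=\X'_t\text{ for some }t\ge0)=0 .
\]
The same holds when the letter $e_0$ is omitted, that is, for Brownian motion on the free Carnot group of rank $d$ and step $s$. In particular, Kendall's conjecture is false in every dimension $d\ge2$.
\end{theorem}

\begin{proof}
Fix two different spatial letters, and let $z$ be the dual of the first plus $i$ times the dual of the second. Put $Z=\langle z,\X\rangle$ and $I_k=k!\,\langle z^{\otimes k}\otimes\bar z,\X\rangle$ for $k\le n_0$. As $\X$ is group-like, $k!\,\langle z^{\otimes k},\X\rangle=Z^k$, so \eqref{eq:main} gives $dI_k=Z^k\circ d\bar Z$. Theorem \ref{thm:plane} applies to these processes after any fixed time at which $Z\ne Z'$.

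Take the union over pairs of letters and over rational times. Almost surely, if $\X_T=\X'_T$ for some $T$, then the first levels of $\X$ and $\X'$ agree at all rational times before $T$. In that case $B=B'$ on $[0,T]$, so the signatures of the drivers agree on $[0,T]$. The equality $\X_T=\X'_T$ then forces $g=g'$, which was excluded. The letter $e_0$ played no role.
\end{proof}

\begin{remark}\label{rem:BK}
The main theorem of \cite{BK} concerns planar Brownian motion together with finitely many Stratonovich integrals of polynomial one-forms. It asserts that, under H\"ormander's condition, there is a successful Markovian coupling from any two starting points. The process $(Z,\im I_1,I_2,\dots,I_n)$ is of this form, and we may take $\re I_1=|Z|^2/2$. It satisfies H\"ormander's condition, because the curls of its one-forms are nonzero multiples of the linearly independent polynomials $1$, $\re z^k$ and $\im z^k$, $1\le k<n$. By theorem \ref{thm:plane}, the assertion fails for $n\ge n_0$. We have not located the faulty step in \cite{BK}, and our theorem does not bear on their construction for a single monomial integral.
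\end{remark}

\section{Conclusion}

Let $d\ge2$ and $s\ge n_0+1$, and take two distinct compatible starting points. By theorems \ref{thm:pos} and \ref{thm:neg}, the best probability of meeting is one for every positive look-ahead, and zero without look-ahead. Thus the sampled chain $(\X_{k\delta})_k$ has a successful co-adapted coupling for every $\delta>0$, although the diffusion itself has none.

Two quantitative questions remain. The value of $n_0$ given by our proof is very large, and we do not determine the least order at which planar coupling fails. The proof of theorem \ref{thm:pos} also gives no rate, so it does not say how the coupling time depends on $\delta$.

\end{document}
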